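\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Task Assignment with Several Tasks,\\ Outside Options, and Shirking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A manager repeatedly assigns burdensome tasks to identical workers whose effort is hidden. \citet{jv} find her best equilibrium without shirking when there is one task and participation does not bind. I determine the entire set of no-shirking equilibrium payoffs for any number of workers, any number of identical tasks, and a possibly binding outside option. The attainable workloads form a polymatroid, and explicit queue rules attain its vertices. I then drop the no-shirking restriction. With a high outside option, the optimum is unchanged. Without an outside option, I identify exactly when sufficiently inexpensive shirking raises the optimum. Just outside the first-best region, shirking reduces the manager's loss from linear order in the distance to that region to a higher power, whose exponent I determine.
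\end{abstract}

\section{Introduction}

An organization that cannot pay for performance can still reward it with time away from an unpleasant duty. Every such reward must be financed, either by a colleague who takes over or by leaving the duty undone. How much effort can the organization obtain in this way?

\citet{jv} study this question in a repeated game between a manager and $n$ identical workers, with hidden effort and binary outcomes. They compute the manager's best payoff among equilibria in which every assignee exerts effort, and they show that a rotation attains it. They leave three problems open: several tasks per period, an outside option that their rotation fails to match, and the optimum over all equilibria when shirking is not very costly to the manager. Their method also bypasses the set of equilibrium payoffs.

My first result, Theorem~\ref{thm:set}, solves the first two problems jointly for identical tasks and describes the payoff set. With $m$ tasks, a nonnegative vector of discounted workloads arises in a no-shirking equilibrium if and only if every group of $k$ workers carries at most $H_k$ in total, where $H_k$ solves a one-dimensional recursion. The manager's optimum is $H_n$. She attains it with a queue into which assignees are reinserted at one depth after failure and at another after success. If the outside option is high enough, $H_n$ is also her optimum over all equilibria.

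My second result, Theorem~\ref{thm:shirk}, addresses the third problem and is new even for one task. Without an outside option, the no-shirking optimum is in general not the unrestricted optimum. Suppose there is one task and the no-shirking optimum is positive but below the first-best. Then the manager can do strictly better whenever that payoff, starting tomorrow, covers one period of shirking today. For any number of tasks, I characterize the parameters at which sufficiently inexpensive shirking helps. I also find the exact order of the manager's loss near the first-best region, when shirking costs less than an explicit bound. At distance $d$ from the region, the loss is of order $d$ without shirking and of order
\[
d^{\gamma},\qquad \gamma:=1+\frac{\ln(1-p)}{\ln\delta},
\]
over all equilibria. Here $p$ is the success probability under effort and $\delta$ is the discount factor. For $p=0.5$ and $\delta=0.95$, the exponent is about $14.5$.

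The reason is that a worker who must be motivated earns a rent, which limits how severely he can be punished. Keeping him on the task with no prospect of relief is harsher, even though he then shirks. Threatening this after $T$ consecutive failures allows his workload to rise by an amount of order $\delta^T$. The threat is rarely carried out, so its cost is only of order $\delta^T(1-p)^T=(\delta^T)^\gamma$. A recursive bound that holds in every equilibrium shows that no other use of shirking has a better exponent.

Two implications follow. When participation binds, always retaining a worker after failure is strictly suboptimal. And the unrestricted optimum, unlike the no-shirking optimum, admits no piecewise algebraic formula. I do not determine its exact value in the region where shirking helps.

\paragraph{Related literature.}
The closest work is \citet{jv}. The model is theirs, as is the idea of bounding the workload of groups recursively in their size. Their optimal payoff is the case of Theorem~\ref{thm:set} with one task and no outside option. They also give a sufficient condition for shirking to be useless, to which Theorem~\ref{thm:shirk} supplies a partial converse. \citet{defr} study repeated selection under private information and characterize the first-best region for two agents.

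The constructions use promised continuation payoffs as in \citet{aps}. \citet{vxz} give conditions for certain sets of efficient payoffs to be self-generating at a fixed discount factor in resource-sharing games. \citet{lstz} use the allocation of a resource, together with money, to motivate several agents. Polymatroids and their greedy vertices are due to \citet{edmonds}. Their link with priority rules is familiar from scheduling without incentive constraints \citep{sy,bnm}.

That an optimal contract may include shirking, as a reward or as a punishment, was shown by \citet{zhu} for one agent with transfers and commitment. \citet{lmp} and \citet{lr} study single-agent relationships without transfers in which the principal's lack of commitment limits what she can promise. The same limit determines when shirking is available here.

\section{Model}

There are a manager, workers $N=\{1,\dots,n\}$, and $m$ identical tasks, with $1\le m\le n$. Each period $t=0,1,\dots$ starts with a public randomization, which can implement any finite lottery. The manager then publicly assigns at most $m$ workers, one to a task. The assignees simultaneously and privately choose effort or shirking. An assignee succeeds with probability $p$ under effort and $q$ under shirking, where $0<q<p<1$. Outcomes are public and are independent given the actions.

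A worker receives $0$ if he exerts effort, $s>0$ if he shirks, and $r>0$ if he is unassigned. The manager's expected payoff from a task is $1$ under effort, $-\lambda<0$ under shirking, and $0$ if it is vacant, and these payoffs add across tasks.\footnote{In the notation of \citet{jv}, I normalize $\overline v=1$ and write $\lambda=-\underline v/\overline v$.} All players use discounted averages with factor $\delta\in(0,1)$. The manager's first-best payoff is $m$.

An \emph{equilibrium} is a perfect public equilibrium in which every worker's continuation payoff after every on-path assignment decision is at least his outside option $\rho\le r$. This is the no-exit constraint of \citet{jv}; I do not consider equilibria in which workers quit. The constraint is vacuous if $\rho\le0$, and their baseline model is the case $m=1$, $\rho\le 0$. An equilibrium is \emph{no-shirking} if all on-path assignees exert effort.

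Workers' deviations never lead off path. The manager can secure zero by leaving all tasks vacant, and she can be held to zero by permanent shirking. Any mixing on her part can be replaced by a public lottery. Her incentive constraint is therefore just that her on-path continuation payoffs be nonnegative. From now on, a \emph{history} is an on-path public history immediately after an assignment decision, and a prime denotes a value at the next period's history. Ex ante values are averages over initial histories.

Define
\begin{gather*}
c:=\frac{(1-\delta)s}{\delta(p-q)r},\qquad
\beta:=\frac{\delta p}{1-\delta+\delta p},\\
\theta:=1-\frac sr,\qquad
\kappa:=1-\frac{\delta pc}{1-\delta}=1-\frac{ps}{(p-q)r}.
\end{gather*}
The number $c$ measures the severity of moral hazard. Note that
\begin{equation}\label{eq:ident}
(1-\delta)(\theta-\kappa)=\delta qc>0,\qquad \delta^\gamma=\delta(1-p).
\end{equation}

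At a history, let $e_i$ and $z_i$ be the expected discounted average frequencies, from the current period on, with which worker $i$ exerts effort and shirks on a task. His \emph{workload} is $x_i:=e_i+\theta z_i$. For a group $C$, write $x(C):=\sum_{i\in C}x_i$, and similarly for other vectors. Worker $i$'s payoff is $r(1-x_i)$, and the manager's is $e(N)-\lambda z(N)$. For an assignee $i$, let $x_i^S$ and $x_i^F$ be the expectations of $x_i'$ given his own success and failure.

\begin{lemma}[Incentives]\label{lem:ic}
Effort is a best reply for assignee $i$ if and only if $x_i^F-x_i^S\ge c$. If he exerts effort with positive probability, then
\begin{gather}
x_i=1-\delta+\delta\big(px_i^S+(1-p)x_i^F\big),\label{eq:pk}\\
(1-\delta)\kappa+\delta(x_i^S+c)\ \le\ x_i\ \le\ (1-\delta)\kappa+\delta x_i^F.\label{eq:sandwich}
\end{gather}
\end{lemma}

All proofs are in Appendix~\ref{sec:proofs}.

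\section{Optimal assignment}

\subsection{No-shirking equilibria}

I begin with the class of rules that attains the optimum.

\begin{definition}[Queue rotation]\label{def:queue}
The manager keeps a queue and assigns its first $m$ members, or all of them if there are fewer. The other $w$ members wait. She uses real depths $0\le a\le a'\le w+1$ that depend only on the length of the queue. After the outcomes, a public lottery draws $(D,D')$ with the distribution of $(\lfloor a+U\rfloor,\lfloor a'+U\rfloor)$, where $U$ is uniform on $[0,1)$.

The waiting workers keep their order. The assignees who failed are reinserted as a block behind exactly $D$ waiting workers. Those who succeeded are reinserted as a block behind exactly $D'$ waiting workers and behind those who failed. Each block is ordered uniformly at random. A block whose draw is $w+1$ leaves the queue and is never assigned again.
\end{definition}

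Call the rule with $a=0$ and $a'=w$ \emph{plain rotation}. It retains those who fail and sends those who succeed to the back. Next, let
\[
b:=\min\Big\{\kappa,\,1-\frac\rho r\Big\},\qquad
f:=\frac{b-(1-\delta)\kappa}{\delta},\qquad
\ell:=f-c.
\]
Here $b$ will be the largest attainable workload. The numbers $f$ and $\ell$ are the continuations after failure and success that deliver $b$ with a binding incentive constraint. Thus $f\le b<1$ and
\begin{equation}\label{eq:b}
b=1-\delta+\delta\big(p\ell+(1-p)f\big).
\end{equation}

Let $J$ be binomial with parameters $(m,p)$. Set $H_k:=kb$ for $0\le k\le m$, and for $k>m$ let
\begin{equation}\label{eq:H}
H_k=\min\{\Phi^1_k,\Phi^2_k,\Phi^3_k\},\qquad
\begin{cases}
\Phi^1_k:=mb+\delta H_{k-m},\\
\Phi^2_k:=m(1-\delta+\delta p\ell)+\delta\,\E H_{k-J},\\
\Phi^3_k:=m(1-\delta)+\delta H_k.
\end{cases}
\end{equation}
The coefficient of $H_k$ in each term is less than one, so $H_k$ is the smallest of the solutions of three linear equations. Similarly, define
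\begin{gather*}
g_k:=1\quad(1\le k\le m),\qquad g_k=\delta\,\E g_{k-J}\quad(k>m),\\
G_k:=\sum_{j=1}^k g_j,\qquad
\overline c:=\frac{1-\delta}{\delta p}\Big(1-\frac m{G_n}\Big).
\end{gather*}
Under plain rotation, $g_k$ is the expected discount factor until the worker in position $k$ is first assigned.

\begin{theorem}[The payoff set and the optimum]\label{thm:set}
If $\ell<0$, every no-shirking equilibrium leaves all tasks vacant. If $\ell\ge0$, the following hold.
\begin{enumerate}
\item The set of workload vectors of no-shirking equilibria is
\[
P:=\big\{x\in\mathbf R^n_+ : x(C)\le H_{|C|}\text{ for all }C\subseteq N\big\}.
\]
\item The manager's best no-shirking payoff is $H_n$. It is attained by a queue rotation that starts with all $n$ workers.
\item If $\rho\ge ps/(p-q)$, then $H_n$ is her best payoff over all equilibria, for every $\lambda>0$.
\end{enumerate}
If $\rho\le ps/(p-q)$, the condition $\ell\ge0$ is equivalent to $c\le1-\beta$, and under it $H_n=\min\{m,\kappa G_n\}$. The first-best is then attainable if and only if $c\le\overline c$, and $\overline c<1-\beta$.
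\end{theorem}

Part 1 determines all players' payoffs, because the manager receives $x(N)$. For $m=1$ and $\rho\le0$, one has $g_k=\beta^{k-1}$, and the optimum becomes
\[
\min\Big\{1,\ \frac{(1-\beta^n)(1-\beta-\beta c)}{(1-\beta)^2}\Big\},
\]
the value in Theorem 1 of \citet{jv}.

In the optimal queue, position $k$ carries workload $h_k:=H_k-H_{k-1}$. The depths are chosen so that an assignee expects $f$ after failure and $\ell$ after success. If this would place successful assignees ahead of failing ones, a common depth is used instead.

\subsection{All equilibria}

Let $V^0$ be the manager's best no-shirking payoff, which does not depend on $\lambda$. Let $V^*$ be the supremum of her payoffs over all equilibria, and put
\[
\overline\lambda:=m-1+\frac{\delta m}{1-\delta}.
\]

\begin{theorem}[The value of shirking]\label{thm:shirk}
Let $\rho\le0$. There is a threshold $\lambda^*\in[0,\overline\lambda]$, depending on the other parameters, such that $V^*>V^0$ if $\lambda<\lambda^*$ and $V^*=V^0$ if $\lambda>\lambda^*$. Moreover:
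\begin{enumerate}
\item $\lambda^*>0$ if and only if $\overline c<c<|1-s/r|$.
\item If $\overline c<c\le1-\beta$, then
\[
\frac{V^0}{m}\,\overline\lambda\ \le\ \lambda^*\ <\ \overline\lambda .
\]
If also $m=1$, then $V^*>V^0$ if and only if $(1-\delta)\lambda\le\delta V^*$.
\item Fix $n>m$, $\lambda<\overline\lambda$, and $(\delta,p,q,r)$, and let $s$ vary so that $c\downarrow\overline c$. Then
\[
m-V^0=\frac{\delta pG_n}{1-\delta}\,(c-\overline c),
\qquad\text{whereas}\qquad
m-V^*=\Theta\big((c-\overline c)^\gamma\big).
\]
\end{enumerate}
\end{theorem}

Here $\Theta$ means that the ratio of the two sides stays between positive constants. Part 2 shows that the no-shirking optimum can be beaten, for an explicit range of $\lambda$, whenever it lies strictly between zero and the first-best. Part 1 adds that for $1-\beta<c<|1-s/r|$ and small $\lambda$, the manager earns a positive payoff although every no-shirking equilibrium gives her zero.

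For $m=1$, \citet{jv} prove that $V^*=V^0$ if $\lambda\ge\delta/(1-\delta)=\overline\lambda$. Since $V^0\to m$ as $c\downarrow\overline c$, part 2 shows that theirs is the best bound that does not depend on $c$.

\section{Recursive upper bound}\label{sec:bound}

The upper bounds in both theorems come from one inequality. Say that an assignee \emph{shirks with certainty} at a history if he shirks there with probability one. Let $u_i\le z_i$ be the discounted average frequency of such periods for worker $i$, and define
\[
\varphi(u):=(\theta-\kappa)\,u^{1/\gamma}.
\]

\begin{lemma}[Individual bound]\label{lem:ind}
At every history of every equilibrium,
\[
x_i\le\max\{\kappa,0\}+\varphi(u_i).
\]
If $\ell<0$, an equilibrium in which nobody shirks with certainty has no assignment on path.
\end{lemma}

By \eqref{eq:sandwich}, any excess of a workload over $\kappa$ grows by a factor of at least $1/\delta$ after each failure. A long enough run of failures must therefore end in shirking. Comparing this growth with the discounted probability of the run gives the exponent.

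Let $\psi:=\varphi$ if $\rho<ps/(p-q)$, and $\psi:=0$ otherwise. In the second case the outside option alone keeps workloads at or below $b$.

\begin{lemma}[Group bound]\label{lem:group}
Suppose $\ell\ge0$. At every history of every equilibrium, and for every $C\subseteq N$,
\begin{equation}\label{eq:group}
e(C)\le H_{|C|}+\sum_{i\in C}\psi(u_i).
\end{equation}
\end{lemma}

The three terms in \eqref{eq:H} come from three ways of bounding a group's future effort. One can split off all members who currently exert effort, only those who also succeed, or nobody. Those split off are controlled by their own incentive constraints, and the rest by the bound for their group size. The second of these splits extends the recursion of \citet{jv}.

A queue rotation makes \eqref{eq:group} tight for all initial segments of the queue at once. A short segment loses all its assignees, a segment of intermediate length loses exactly its successful ones, and a long segment loses nobody. This yields Theorem~\ref{thm:set}.

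The lemma also shows that raising effort by $d$ above $H_n$ requires shirking of order at least $d^\gamma$. To match this order in Theorem~\ref{thm:shirk}, I construct a rotation without vacancies in which a long run of failures may trigger one period of shirking. These periods are staggered across tasks so that the manager is always willing to go through with them.

\section{Implications}

\subsection{Relief after failure}

With one task, the rotation of \citet{jv} violates the participation constraint precisely when $b<\min\{\kappa,(1-\beta)/(1-\beta^n)\}$. Longer vacancies may restore participation, but they are never the best remedy.

\begin{proposition}[Retention is suboptimal]\label{prop:retain}
Suppose that $m=1<n$, $\ell\ge0$, and $b<\min\{\kappa,(1-\beta)/(1-\beta^n)\}$. Every no-shirking equilibrium that always retains the assignee after failure gives the manager strictly less than $H_n$.
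\end{proposition}

When the outside option caps workloads, certain retention is a stronger punishment than effort requires. Some relief after failure lets the next worker start sooner.

\subsection{The form of the unrestricted optimum}

The no-shirking optimum is piecewise linear in the shirking gain $s$. One might hope for a similar formula over all equilibria. Recall that a function is semialgebraic if its graph is a finite union of sets, each defined by finitely many polynomial equations and inequalities.

\begin{proposition}[No algebraic formula]\label{prop:alg}
Suppose that $\rho\le0$, $n>m$, $\lambda<\overline\lambda$, and $\ln(1-p)/\ln\delta$ is irrational. Then $V^*$ is not a semialgebraic function of $s$.
\end{proposition}

\section{Concluding comments}

Theorem~\ref{thm:set} solves the no-shirking problem for identical workers and tasks. It also solves the unrestricted problem when the outside option is high. Without an outside option, Theorem~\ref{thm:shirk} says where shirking can help and gives the order of the loss near the first-best region. It does not give the exact value of a positive $\lambda^*$, or of $V^*$ when $\lambda<\lambda^*$. By Proposition~\ref{prop:alg}, an exact description of $V^*$ would have to be of a different kind from \eqref{eq:H}.

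\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:ic}}

The other assignees' outcomes are independent of $i$'s action and outcome, and continuation play is public. Hence $x_i^S$ and $x_i^F$ do not depend on his action. Effort gives him the workload in \eqref{eq:pk}. Shirking gives
\begin{equation}\label{eq:shirk}
(1-\delta)\theta+\delta\big(qx_i^S+(1-q)x_i^F\big),
\end{equation}
which exceeds \eqref{eq:pk} by $\delta(p-q)(x_i^F-x_i^S-c)$. Since he minimizes his workload, the first claim and \eqref{eq:pk} follow. Substituting $x_i^F\ge x_i^S+c$ into \eqref{eq:pk}, once for each variable, and using $(1-\delta)\kappa=1-\delta-\delta pc$ gives \eqref{eq:sandwich}. \qed

\subsection{Proof of Lemma~\ref{lem:ind}}

Fix a history and an event $A$ concerning current actions and outcomes, with $\Pr(A)\ge1-p$. Then $u_i\ge\delta\,\E u_i'\ge\delta^\gamma\,\E[u_i'\mid A]$ by \eqref{eq:ident}. As $\varphi$ is increasing and concave, Jensen's inequality gives
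\begin{equation}\label{eq:jensen}
\delta\,\E[\varphi(u_i')\mid A]\le\delta\varphi(\delta^{-\gamma}u_i)=\varphi(u_i).
\end{equation}

Write $\kappa^+:=\max\{\kappa,0\}$. Let $\xi$ be the supremum over histories of the positive part of $x_i-\kappa^+-\varphi(u_i)$, which is finite. I claim that $x_i\le\kappa^++\varphi(u_i)+\delta\xi$ at every history.

If $i$ is unassigned, then $x_i=\delta\,\E x_i'$, and the claim follows from \eqref{eq:jensen} with $A$ the sure event. If he exerts effort with positive probability, then $x_i\le(1-\delta)\kappa^++\delta x_i^F$, and the claim follows from \eqref{eq:jensen} with $A$ the event that he fails. If he shirks with certainty, then $u_i=1-\delta+\delta\,\E u_i'$. Since $\theta=\kappa+\varphi(1)$, concavity gives
\begin{align*}
x_i=(1-\delta)\theta+\delta\,\E x_i'
&\le\kappa^++(1-\delta)\varphi(1)+\delta\,\E\varphi(u_i')+\delta\xi\\
&\le\kappa^++\varphi(u_i)+\delta\xi.
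\end{align*}
Thus $\xi\le\delta\xi$, so $\xi=0$.

Now suppose nobody shirks with certainty. By \eqref{eq:pk} and the formula for an unassigned worker, $\inf x_i\ge\delta\inf x_i$, so workloads are nonnegative. An assignee therefore has $0<x_i\le\kappa^+$. Hence $x_i\le\kappa$, and participation gives $x_i\le b$. Then \eqref{eq:sandwich} yields $0\le x_i^S\le\ell$. \qed

\subsection{Properties of the recursion}

\begin{lemma}\label{lem:H}
Suppose $\ell\ge0$. Then $b=h_1=\dots=h_m\ge h_{m+1}\ge\dots\ge h_n\ge0$ and $H_n\le m$. If also $b=\kappa$, then $\Phi^2_k\le\Phi^1_k$ for $k\ge m$, and $H_k=\min\{m,\kappa G_k\}$ for all $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:b}, $b>0$. Consider sequences indexed by $0,\dots,n$ whose $k$th entry is $kb$ for $k\le m$. Replacing the entries with $k>m$ by the right side of \eqref{eq:H} is a contraction in the supremum norm, with fixed point $H$.

Suppose the input is concave and nondecreasing. Then each of the three terms is concave and nondecreasing in $k\ge m$, with increments at most $\delta b$, and so is their minimum. By \eqref{eq:b}, the three terms at $k=m$ are
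\[
mb,\qquad mb+\delta m(1-p)(b-f),\qquad mb+(1-\delta)m(1-b).
\]
Their minimum is $mb$, so the output is concave and nondecreasing. Such sequences form a nonempty closed set, which therefore contains $H$. Also, \eqref{eq:H} holds at $k=m$, and $H_n\le\Phi_n^3$ gives $H_n\le m$.

Now let $b=\kappa$, so that $f=\kappa$. As the increments of $H$ are at most $\kappa$,
\[
\Phi^2_k-\Phi^1_k=\delta\big(\E H_{k-J}-H_{k-m}-m(1-p)\kappa\big)\le0 .
\]
Next,
\begin{equation}\label{eq:G}
G_k=m(1-\delta+\delta p)+\delta\,\E G_{k-J}\qquad(k\ge m),
\end{equation}
because the two sides agree at $k=m$ and have the same increments. Since $1-\delta+\delta p\ell=\kappa(1-\delta+\delta p)$, the sequence $\kappa G$ solves the equations $H_k=\Phi_k^2$. The equation $H_k=\Phi^3_k$ has solution $m$. By induction, $H_k=\min\{m,\kappa G_k\}$ up to and including the first $k$ with $\kappa G_k\ge m$. After that, both sides equal $m$ by monotonicity.
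\end{proof}

\subsection{Proof of Lemma~\ref{lem:group}}

Since $\theta>\kappa\ge b>0$, Lemma~\ref{lem:ind} and participation give $e_i\le x_i\le b+\psi(u_i)$. This proves \eqref{eq:group} for $|C|\le m$. With \eqref{eq:sandwich}, it also shows that an assignee who exerts effort with positive probability has
\begin{equation}\label{eq:success}
\delta x_i^S\le\delta\ell+\psi(u_i).
\end{equation}
Note that \eqref{eq:jensen} holds with $\psi$ in place of $\varphi$.

Let $\xi$ be the supremum, over histories and groups, of the positive part of the left side of \eqref{eq:group} minus its right side. Fix a history and a group $C$ of size $k>m$, and write $\Psi:=\sum_{i\in C}\psi(u_i)$. It suffices to show
\begin{equation}\label{eq:three}
e(C)\le\Phi_k^\nu+\Psi+\delta\xi\qquad(\nu=1,2,3),
\end{equation}
since this implies $\xi\le\delta\xi$. Let $R\subseteq C$ be the random set of members who exert effort in the current period, and let $R^+\subseteq R$ be those who also succeed. Then $e(C)=(1-\delta)\E|R|+\delta\,\E e'(C)$.

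\emph{The case $\nu=3$.} Use $|R|\le m$, the bound $e'(C)\le H_k+\sum_{i\in C}\psi(u_i')+\xi$, and \eqref{eq:jensen} for the sure event.

\emph{The case $\nu=2$.} By $e_i'\le x_i'$ and \eqref{eq:success},
\[
\delta\,\E e'(R^+)\le\delta p\ell\,\E|R|+\sum_{i\in C}\Pr(i\in R^+)\,\psi(u_i).
\]
The event $\{i\notin R^+\}$ has probability at least $1-p$. So the definition of $\xi$ and \eqref{eq:jensen} give
\[
\delta\,\E e'(C\setminus R^+)\le\delta\,\E H_{k-|R^+|}+\delta\xi+\sum_{i\in C}\Pr(i\notin R^+)\,\psi(u_i).
\]
Given $|R|=j$, the number $|R^+|$ is distributed as a binomial variable $J_j$ with parameters $(j,p)$. Adding the two bounds yields $e(C)\le\E\chi(|R|)+\Psi+\delta\xi$, where
\[
\chi(j):=j(1-\delta+\delta p\ell)+\delta\,\E H_{k-J_j}.
\]
By Lemma~\ref{lem:H} and \eqref{eq:b},
\[
\chi(j+1)-\chi(j)\ge1-\delta+\delta p\ell-\delta pb=b-\delta(1-p)f-\delta pb\ge(1-\delta)b>0.
\]
Hence $\chi(|R|)\le\chi(m)=\Phi^2_k$.

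\emph{The case $\nu=1$.} If $b=\kappa$, this follows from the case $\nu=2$ and Lemma~\ref{lem:H}. Otherwise $\psi=0$. By \eqref{eq:pk}, $\E[1-\delta+\delta e_i'\mid i\in R]\le x_i\le b$ whenever $\Pr(i\in R)>0$. Applying the definition of $\xi$ to $C\setminus R$ gives
\[
e(C)\le\E\big[|R|b+\delta H_{k-|R|}\big]+\delta\xi\le\Phi^1_k+\delta\xi,
\]
because $jb+\delta H_{k-j}$ is increasing in $j$. This proves \eqref{eq:three}. \qed

\subsection{Proof of Theorem~\ref{thm:set}}

The case $\ell<0$ is covered by Lemma~\ref{lem:ind}, so let $\ell\ge0$. By Lemma~\ref{lem:group}, every no-shirking workload vector lies in $P$. If $\rho\ge ps/(p-q)$, the same lemma shows that every equilibrium gives the manager at most $e(N)\le H_n$.

I construct a queue rotation in which position $k$ has workload $h_k$, whatever the length $L$ of the queue, and workers outside the queue have workload zero. Bounded promises that satisfy promise keeping equal the true workloads. It is thus enough to check promise keeping and incentives for each $L$.

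If $L<m$, take $a=1-f/b$ and $a'=1-\ell/b$. Each assignee then has $x^F=f$ and $x^S=\ell$. Effort is optimal, and \eqref{eq:b} is promise keeping. Now let $L\ge m$ and $w=L-m$.

\emph{Choice of depths.} For integers $0\le d\le w$, put
\[
A_F(d):=\E H_{d+m-J}-H_d,\qquad A_S(d):=H_{d+m}-\E H_{d+m-J}.
\]
Set $A_F(w+1)=A_S(w+1)=0$ and interpolate linearly. Under Definition~\ref{def:queue}, the expected totals of next period's promises to the failing and the successful block are $A_F(a)$ and $A_S(a')$. By Lemma~\ref{lem:H}, both functions are nonincreasing, with $A_F(0)=m(1-p)b$ and $A_S(0)=mpb$.

Since $0\le\ell<f\le b$, there are $a_0$ and $a_0'$ with $A_F(a_0)=m(1-p)f$ and $A_S(a_0')=mp\ell$. If $a_0\le a_0'$, take $(a,a')=(a_0,a_0')$. Otherwise, use the intermediate value theorem to choose $a=a'\in[a_0',a_0]$ satisfying the equation in \eqref{eq:depths} below. In both cases,
\begin{equation}\label{eq:depths}
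A_F(a)+A_S(a')=m\big(p\ell+(1-p)f\big),\qquad A_F(a)\ge m(1-p)f,
\end{equation}
and the inequality is an equality if $a<a'$.

\emph{Assignees.} By symmetry, each has
\[
x^F=\frac{A_F(a)}{m(1-p)}\ge f,\qquad x^S=\frac{A_S(a')}{mp}\le\ell.
\]
Effort is therefore optimal. By \eqref{eq:depths} and \eqref{eq:b}, the promise $b$ is kept.

\emph{Waiting workers.} For $1\le j\le w$, let $W_j$ be the expected total of next period's promises to the first $j$ waiting workers. Any $k$ workers are promised at most $H_k$ in total, so
\begin{gather*}
W_j\le H_j,\qquad W_j+A_F(a)\le\E H_{j+m-J},\\
W_j+A_F(a)+A_S(a')\le H_{j+m}.
\end{gather*}
By \eqref{eq:depths} and \eqref{eq:b}, these imply $mb+\delta W_j\le\Phi^\nu_{j+m}$ for $\nu=1,2,3$, respectively. One of these three is an equality:
\begin{itemize}
\item If $j\le a$, then $D\ge j$. The $j$ workers occupy the first $j$ positions, so equality holds for $\nu=1$.
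\item If $a<j\le a'$, then $D\le j\le D'$. The $j$ workers and the failing block occupy the first $j+m-J$ positions, and $A_F(a)=m(1-p)f$. Equality holds for $\nu=2$.
\item If $a'<j$, then $D'\le j$. The $j$ workers and both blocks occupy the first $j+m$ positions, so equality holds for $\nu=3$.
\end{itemize}
Hence $\delta W_j=H_{j+m}-H_m$. Taking differences in $j$ shows that every waiting worker's promise is kept.

Participation holds because $h_k\le b$, and the manager's payoffs are nonnegative. So every permutation of $(h_1,\dots,h_L,0,\dots,0)$, for $0\le L\le n$, is a no-shirking workload vector. The case $L=n$ proves parts 2 and 3.

For part 1, I use the greedy argument of \citet{edmonds}. Take any $v\in\mathbf R^n$ and label the workers so that its positive entries are $v_1\ge\dots\ge v_L$. For $x\in P$, summation by parts gives $v\cdot x\le\sum_{k\le L}v_kh_k$. By separation, $P$ lies in the convex hull of the vectors just constructed. An initial public lottery therefore attains any point of $P$.

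Finally, let $\rho\le ps/(p-q)$. Then $b=\kappa$ and $\ell=\kappa-c=1-c/(1-\beta)$. Lemma~\ref{lem:H} gives the formula for $H_n$, and $\kappa G_n\ge m$ is equivalent to $c\le\overline c$. By \eqref{eq:G} and $\E G_{n-J}<G_n$, one has $m/G_n>1-\beta$, which is equivalent to $\overline c<1-\beta$. \qed

\subsection{Proof of Theorem~\ref{thm:shirk}}

Here $b=f=\kappa$ and $\ell=\kappa-c$.

\paragraph{Step 1: the threshold.}
Lowering $\lambda$ leaves the workers' incentives unchanged and weakly raises all the manager's continuation payoffs. The set of $\lambda>0$ with $V^*>V^0$ is therefore empty or an interval with left endpoint zero. Let $\lambda^*$ be its supremum, or zero if it is empty.

By Lemmas~\ref{lem:ind} and~\ref{lem:group}, an equilibrium with payoff above $V^0$ has a history at which someone shirks with certainty. The manager's payoff there is nonnegative and at most $(1-\delta)(m-1-\lambda)+\delta V^*$. Hence
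\begin{equation}\label{eq:credible}
V^*>V^0\quad\Longrightarrow\quad\lambda\le\overline\lambda-\frac{\delta}{1-\delta}(m-V^*).
\end{equation}
In particular, $\lambda^*\le\overline\lambda$.

In Steps 2--4, assume $\overline c<c\le1-\beta$ and write $V^0=H_n=\kappa G_n=m(1-\eps)$. Then
\begin{equation}\label{eq:eps}
m\eps=\frac{\delta pG_n}{1-\delta}(c-\overline c)>0.
\end{equation}

\paragraph{Step 2: a lower bound on the loss.}
Consider an equilibrium with payoff $m-\Lambda$. Then $\Lambda\ge m-e(N)\ge z(N)\ge u_i$ for every $i$. By concavity of $\varphi$, \eqref{eq:group} also holds for ex ante values, so $m\eps\le\Lambda+n\varphi(\Lambda)$. It follows that, for every $\lambda$,
\begin{equation}\label{eq:lower}
m-V^*\ge\min\Big\{\frac{m\eps}2,\ \Big(\frac{m\eps}{2n(\theta-\kappa)}\Big)^{\gamma}\Big\}>0.
\end{equation}
Together with \eqref{eq:credible}, this gives $\lambda^*<\overline\lambda$.

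\paragraph{Step 3: $V^*>V^0$ whenever $\lambda\le(1-\eps)\overline\lambda$.}
Order the workers $1,\dots,n$ and let $h=(h_1,\dots,h_n)$. For a vector $o$ of outcomes of workers $1,\dots,m$, apply one step of plain rotation. Let $y_i(o)$ be the expected value of $h_k$ at worker $i$'s new position $k$.

The vector $y(o)$ lies in $P$, and its coordinates sum to $H_n$. A failing assignee gets $\kappa$. If $j$ assignees succeed, each gets the average $\mu_j$ of the last $j$ entries of $h$, which is nondecreasing in $j$. Let $\overline\ell$ be the expectation of an assignee's coordinate given his own success, when all assignees exert effort. Then $mp\overline\ell=H_n-\E H_{n-J}$. By \eqref{eq:G}, $H_n=\Phi^2_n$, which rearranges to
\begin{equation}\label{eq:gap}
\delta p(\overline\ell-\ell)=(1-\delta)\eps.
\end{equation}
The set $P$ is convex, and it is closed under lowering coordinates toward zero. By Theorem~\ref{thm:set}, each of its points is available as a continuation and gives the manager the sum of its coordinates.

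\emph{A punishment.} Assign workers $1,\dots,m$, and continue with $y(o)$, where worker 1's outcome is always recorded as a failure. He shirks, and his workload is $(1-\delta)\theta+\delta\kappa>\kappa$.

If $m\ge2$, ask the other assignees to exert effort. Each expects some $\ell'$ after success, and $\ell'\le\overline\ell$ because $\mu_j$ is nondecreasing. Adjust this value to $\ell$ as follows. If $\ell'>\ell$, multiply the coordinates of those recorded as successful by $\ell/\ell'$. If $\ell'<\ell$, mix $y(o)$ with $h$ in fixed proportions; this works because $h$ gives each assignee $\kappa>\ell$. Workers $2,\dots,m$ then have $(x^S,x^F)=(\ell,\kappa)$, so they are willing to exert effort and have workload $\kappa$.

For every $m\ge 1$, the manager's payoff is at least
\[
(1-\delta)(m-1-\lambda)+\delta\big[H_n-(m-1)p(\overline\ell-\ell)\big]
=(1-\delta)\big[(1-\eps)\overline\lambda-\lambda\big]\ge0,
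\]
where the equality uses \eqref{eq:gap}. So this is an equilibrium.

\emph{Postponing the punishment.} Let $Q_0$ be a public lottery between the punishment and the no-shirking equilibrium with workloads $h$. Choose it so that worker 1's workload is $\kappa+\eta_0$ with $0<\eta_0\le\overline\ell-\ell$.

Suppose $Q_t$ is an equilibrium with manager's payoff $V_t\ge0$, in which worker 1 has workload $\kappa+\eta_t$, with $0<\eta_t\le\eta_0$, and workers $2,\dots,m$ have workload $\kappa$. Define $Q_{t+1}$ as follows. Workers $1,\dots,m$ exert effort. If all fail, play $Q_t$. Otherwise continue with $y(o)$, after multiplying the coordinate of each successful assignee $i$ by $\ell_i/\overline\ell\le1$, where
\[
\ell_1:=\ell+(1-p)^{m-1}\eta_t,\qquad \ell_i:=\ell\quad(i\ge2).
\]
Every assignee has $x_i^S=\ell_i$ and $x_i^F=\ell_i+c$, so effort is optimal. Workers $2,\dots,m$ again have workload $\kappa$, and $\eta_{t+1}=\delta(1-p)^{m-1}\eta_t$. By \eqref{eq:gap},
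\begin{align*}
V_{t+1}&=(1-\delta)m+\delta\Big[H_n-p\sum_{i\le m}(\overline\ell-\ell_i)+(1-p)^m(V_t-H_n)\Big]\\
&=H_n+p\eta_{t+1}+\delta(1-p)^m(V_t-H_n).
\end{align*}
Thus $V_{t+1}\ge0$, and $Q_{t+1}$ is an equilibrium. Moreover,
\[
\frac{V_{t+1}-H_n}{\eta_{t+1}}=p+(1-p)\frac{V_t-H_n}{\eta_t}.
\]
This ratio converges to one, so $V_t>H_n$ for large $t$.

With Step 2, this proves the bounds in part 2. Now let $m=1$. If $V^*>V^0$, then \eqref{eq:credible} gives $(1-\delta)\lambda\le\delta V^*$. If $V^*=V^0$, the present step gives $\lambda>V^0\overline\lambda$, that is, $(1-\delta)\lambda>\delta V^*$. This completes part 2.

\paragraph{Step 4: an equilibrium with loss $O(\eps^\gamma)$.}
Let $n>m$, so that $\overline c>0$. Let $\lambda<\overline\lambda$, which means $(1+\lambda)(1-\delta)<m$. Fix a positive integer $K$ with
\begin{equation}\label{eq:K}
\frac{(1+\lambda)(1-\delta)}{1-\delta^K}\le m.
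\end{equation}
Put $\eta:=\eps/p$ and $B_t:=\kappa+\eta\delta^{-t}$. Let $T$ be the largest integer with $\eta\delta^{-(T+mK)}\le\delta qc$. For $c$ close to $\overline c$, one has $T\ge1$. The \emph{review dates} of task $j\in\{1,\dots,m\}$ are the dates congruent to $jK$ modulo $mK$.

\emph{The rule.} All tasks are always staffed, and the other $n-m$ workers wait in line. Each assignee has a count, which is zero when he takes up a task. His promised workload at count $t$ is $B_t$. All lotteries below are public and independent.
\begin{enumerate}
\item[(a)] At the start of a review date of his task, an assignee with count $t\ge T$ faces a lottery. Either his count is reset to zero at once, or he is \emph{idle} for one period. An idle worker stays on the task and shirks, and his count is zero next period whatever the outcome. The two branches promise $B_0$ and $(1-\delta)\theta+\delta B_0$, and the lottery has mean $B_t$.
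\item[(b)] An assignee who is not idle exerts effort. After failure he stays, and his count rises by one. After success he stays with count zero with a probability $\alpha$ specified below, and otherwise he is released.
\item[(c)] Released workers join the back of the line in uniformly random order. The vacated tasks are then filled from the front.
\end{enumerate}
Counts are always less than $T+mK$. So every count $t$ that occurs satisfies
\begin{equation}\label{eq:range}
B_0\le B_t\le\kappa+\delta qc<(1-\delta)\theta+\delta B_0,
\end{equation}
where the last inequality uses \eqref{eq:ident}. The lottery in (a) therefore exists.

\emph{The retention probabilities.} Let the state $\sigma$ consist of the date modulo $mK$ and the count or idle status on each task after (a). There are finitely many states. Let $\alpha=(\alpha_{\sigma j})$ specify a probability for each state $\sigma$ and each task $j$ that is not idle in it.

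Suppose the worker on task $j$ is released in state $\sigma$, and let $\tau\in\{0,1,\dots,\infty\}$ be the number of periods he then spends unassigned before his next assignment. Put $\Gamma_{\sigma j}(\alpha):=\E\delta^\tau$. This is a uniform limit of polynomials in $\alpha$, hence continuous. I claim that
\begin{equation}\label{eq:coupling}
\Gamma_{\sigma j}(\alpha)\le\overline\ell/\kappa<1.
\end{equation}
The worker is reassigned as soon as $n-m$ workers have joined the line behind him. Given the past and the current state, the tasks release their workers independently, each with probability at most $p$. Under plain rotation they do so with probability exactly $p$. Couple the two processes so that, from the date of his release on, a task releases under plain rotation whenever it does under the present rule. Order simultaneous releases by a common random ranking of the tasks. Then $\tau$ is at least its counterpart under plain rotation.

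Under plain rotation, the expected discount factor from position $k$ is $g_k=h_k/\kappa$. Its average for a released worker is thus $\overline\ell/\kappa$. This is less than one because he is placed in position $n>m$ with positive probability. This proves \eqref{eq:coupling}.

Let $t$ be the count on task $j$ in state $\sigma$. By \eqref{eq:coupling}, \eqref{eq:gap}, and \eqref{eq:range},
\[
\Gamma_{\sigma j}(\alpha)B_0\le\overline\ell+\eta=\ell+\eta/\delta=B_1-c\le B_{t+1}-c\le B_0 .
\]
Hence the map with coordinates
\[
\alpha\longmapsto\frac{(B_{t+1}-c)/B_0-\Gamma_{\sigma j}(\alpha)}{1-\Gamma_{\sigma j}(\alpha)}
\]
sends the unit cube continuously into itself. By Brouwer's theorem it has a fixed point, which I use in (b).

\emph{Workers' incentives.} Promise a worker in line $B_0$ times the expected discount factor until his next assignment. At the fixed point, a working assignee with count $t$ has $x^S=B_{t+1}-c$ and $x^F=B_{t+1}$. Effort is optimal, and his promise is kept because $(1-\delta)\kappa+\delta B_{t+1}=B_t$. The promises to idle and waiting workers are kept by construction. An idle worker prefers to shirk, since his outcome is ignored.

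\emph{The manager's payoff.} There are no vacancies, so her payoff at any history is $m-(1+\lambda)z(N)$. At most one task is idle at a time, and only at multiples of $K$. Hence $z(N)\le(1-\delta)/(1-\delta^K)$, and her payoff is nonnegative by \eqref{eq:K}. The rule is therefore an equilibrium.

Start with all counts at zero. No task is idle before date $T$. At any date from $T$ on, a task is idle only if effort failed on it in each of the preceding $T$ periods, which has probability at most $(1-p)^T$. So initially $z(N)\le m\delta^T(1-p)^T=m\delta^{\gamma T}$. Maximality of $T$ gives $\delta^T<\eta/(qc\,\delta^{mK+2})$. Therefore
\[
m-V^*\le(1+\lambda)\,m\Big(\frac{\eps}{pqc\,\delta^{mK+2}}\Big)^{\gamma}.
\]
As $c\downarrow\overline c$, both $c$ and $\theta-\kappa$ have positive limits, and $\gamma>1$. So this bound, \eqref{eq:lower}, and \eqref{eq:eps} prove part 3.

\paragraph{Step 5: necessity in part 1.}
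If $c\le\overline c$, then $V^0=m$ and $\lambda^*=0$. Suppose $c\ge|\theta|$. I show that no equilibrium has effort on path, so that $V^*=V^0=0$.

The per-period workloads are $0$, $\theta$, and $1$, and a worker can always shirk. So all equilibrium workloads lie between $\min\{0,\theta\}$ and $\max\{0,\theta\}$. By Lemma~\ref{lem:ic}, effort is impossible if $c>|\theta|$. If $c=|\theta|$, effort requires one of $x_i^S$ and $x_i^F$ to equal the endpoint $\theta\ne0$, and then $x_i'=\theta$ with positive probability.

A worker with workload $\theta\ne0$ is assigned and shirks forever. For $\theta<0$, this holds because $\theta$ is the smallest per-period workload. For $\theta>0$, he must be assigned, since otherwise $x_i\le\delta\theta$. His workload is at most \eqref{eq:shirk}, which forces $x_i^S=x_i^F=\theta$. So he shirks, and $x_i'=\theta$ surely.

Thus any effort creates, with positive probability, one more permanent shirker. Once there is such a worker, the manager's payoff is nonnegative only if another worker exerts effort with positive probability in the continuation. Repeating the argument leads to a history with more than $m$ assignees, a contradiction.

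\paragraph{Step 6: sufficiency in part 1.}
The case $\overline c<c\le1-\beta$ follows from Step 3. Let $1-\beta<c<|\theta|$, so that $V^0=0$. Take $X$ strictly between $0$ and $\theta$ with $|X|>c$. Use one worker and three states: Off, with permanent vacancy and workload $0$; Idle, with workload $X$; and Work.

In Work he exerts effort, with $(x^S,x^F)=(X-c,X)$ if $\theta>0$ and $(x^S,x^F)=(X,X+c)$ if $\theta<0$. These values lie between $0$ and $X$, so lotteries over Off and Idle deliver them. He is indifferent between his actions, so his workload $Y$ in Work equals \eqref{eq:shirk}.

In Idle he is assigned and shirks. The next state is drawn from Idle and Work, independently of the outcome. Promise keeping requires the mean of this lottery to be
\[
X':=X-\frac{1-\delta}{\delta}(\theta-X).
\]
As $X\to\theta$, the difference $X'-X$ tends to zero and has the sign of $-\theta$. The difference $Y-X$ tends to $-\delta qc$ if $\theta>0$ and to $\delta(1-q)c$ if $\theta<0$. So for $X$ near $\theta$, the number $X'$ lies strictly between $X$ and $Y$. The lottery then exists and selects Work with positive probability.

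The effort frequency is thus positive in both Idle and Work. For small $\lambda$, the manager's payoff is positive in both states, so this is an equilibrium and $V^*>0=V^0$. \qed

\subsection{Proof of Proposition~\ref{prop:retain}}

Consider a no-shirking equilibrium that always retains the assignee after failure. Let $\tau_k$ be the date at which a $k$th distinct worker is first assigned, with $\tau_k=\infty$ if this never happens. He is retained until he succeeds, so $\E\delta^{\tau_{k+1}}\le\beta\,\E\delta^{\tau_k}$. His workload at $\tau_k$ is at most $b$. The manager's payoff is therefore at most $b\sum_{k=1}^n\beta^{k-1}$, which is less than one by assumption.

If $H_n=1$, the proof is complete. Otherwise, by \eqref{eq:H} and \eqref{eq:b}, each $H_k$ with $2\le k\le n$ equals
\[
b+\delta H_{k-1}\qquad\text{or}\qquad\frac{b-\delta(1-p)f}{1-\delta(1-p)}+\beta H_{k-1}.
\]
Both exceed $b+\beta H_{k-1}$, because $\delta>\beta$ and because $b<\kappa$ implies $f<b$. Hence $H_n>b\sum_{k=1}^n\beta^{k-1}$. \qed

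\subsection{Proof of Proposition~\ref{prop:alg}}

A semialgebraic function of $d$ that is positive for all small $d>0$ has a Puiseux expansion at zero. It is therefore asymptotic to a positive constant times a rational power of $d$ \citep[see][]{bpr}. Since $c$ is linear in $s$, this would apply to $m-V^*$ with $d=c-\overline c$ if $V^*$ were semialgebraic in $s$. That contradicts part 3 of Theorem~\ref{thm:shirk}, because $\gamma$ is irrational. \qed

\end{document}
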